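# Lower Bounds and Classical Solutions for Landau Equations with Measurable Initial Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatially inhomogeneous Landau and Landau–Fermi–Dirac equations in the presence of vacuum. We prove a pointwise lower bound that depends only on upper bounds and on the initial mass. No positivity of the datum on a ball is required. As a consequence, the Landau equation with soft potentials has a local classical solution for every nonnegative measurable datum with sufficient polynomial decay. Likewise, the periodic Coulomb Landau–Fermi–Dirac equation has a global smooth solution for every rapidly decaying datum with values in $[0,1]$ that is not a characteristic function. The proof is a De Giorgi iteration that produces the ellipticity together with the lower bound.

*2020 Mathematics Subject Classification.* 35Q20, 35Q84, 35B65, 35H10.

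*Keywords.* Landau equation, vacuum, mass spreading, De Giorgi method, velocity averaging.

## 1. Introduction

The Landau equation and its fermionic version both have the form
$$
Yf:=\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot\big(\mathbf A\nabla_vf+\mathbf b\,\Theta(f)\big),\tag{1.1}
$$
where $(x,v)\in\mathbb R^3\times\mathbb R^3$ and, with convolutions taken in $v$,
$$
\mathbf A=\frac1{8\pi}\Big(|v|^\gamma\big(|v|^2\mathbf I-v\otimes v\big)\Big)*\Theta(f),\qquad \mathbf b=\frac1{4\pi}\big(|v|^\gamma v\big)*f .
$$
For the Landau equation, $f\ge0$ and $\Theta(f)=f$. For the Landau–Fermi–Dirac (LFD) equation, $0\le f\le1$ and $\Theta(f)=f(1-f)$. The Coulomb case is $\gamma=-3$. We write $y=(t,x)$, $z=(y,v)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$.

**Assumption 1.** We have $\gamma\in[-3,1]$ and $k>\gamma+5$, and $f\le K\langle v\rangle^{-k}$ in $(0,T)\times\mathbb R^6$ for some constant $K$.

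Equation (1.1) is a kinetic Fokker–Planck equation whose diffusion is generated by the solution. In particular, $\mathbf A(y,\cdot)$ vanishes when there are no particles at $y$.

For large data, Villani [Vil96] constructed renormalized solutions with a defect measure for the Landau equation, and Sampaio [Sam24] constructed distributional solutions for the LFD equation. Under hydrodynamic bounds that exclude vacuum, regularity was developed in [GIMV19, CSS18, HS20]. Henderson, Snelson and Tarfulea then showed that positivity on a ball spreads instantly [HST19], and used this to construct classical solutions from bounded measurable data [HST20]. Recently, Golding and Henderson [GH26] obtained global smooth solutions of the Coulomb LFD equation for large data.

### 1.1. The positivity problem

These constructions of classical solutions start from a pointwise lower bound
$$
\Theta(f_{\rm in})\ge\delta>0\quad\text{on a ball of }\mathbb R^6.\tag{1.2}
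$$
One ball is required in [GH26], while [HST20] requires such a ball within a fixed distance of every position. Conditions of this kind also appear for hard potentials [ST24] and for the relativistic equation [Rel26].

Condition (1.2) is automatic for continuous data with $\Theta(f_{\rm in})\not\equiv0$, but not for measurable data. It fails for $\frac12\mathbf 1_E$ when $E$ is a compact nowhere dense set of positive measure. Removing the lower bound is posed as a problem in [HST20, Section 1.2]. The analogous question for the Boltzmann equation, on data that are nonzero but nowhere uniformly positive, is among the open problems of [HST22]. We solve the existence and regularity problem for the Landau equation with soft potentials.

## 2. Novelty and contributions

Our main contribution is that mass alone creates a ball of positivity, whose radius and height depend only on the mass and on upper bounds (Proposition 5.1). The difficulty is a circularity. De Giorgi's method converts information in measure into pointwise information, but it needs ellipticity, and here ellipticity is itself known only in measure.

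We break the circle by using two geometries. The set $N$ where ellipticity may fail is a set of points $(t,x)$, and we measure it in Euclidean balls. The set where the solution is small is measured in kinetic cylinders. A cylinder of radius $r$ projects to a tube of length $r^2$ and width $r^3$. If $N$ is sparse in balls of radius about $r^2$, then most tubes through the centre almost miss it. A De Giorgi step in these tubes shows that $N$ is sparser still in balls of radius about $r^3$. Iterating, we find an open set that does not meet $N$.

The other ingredients are adaptations of known ones. Velocity averaging is due to [GLPS88, DLM91], and our proof uses a splitting in the spirit of [JV04]. Its use in De Giorgi's method follows [GIMV19]. Lemma 5.4 is a quantitative form of Lions' compactness argument [Lio94]. The alternation of transport and diffusion in Section 6 is the mass-spreading scheme of [HST19, GH26]. The change of variables in Section 7 comes from [CSS18, HS20].

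## 3. Main results

From now on $\nabla$ and $D^2$ act in $v$. To treat both equations together, we set
$$
h=\min\{f,\tfrac12\}\quad\text{(Landau)},\qquad h=\min\{f,1-f\}\quad\text{(LFD)}.
$$
In both cases $0\le h\le\frac12$ and $\Theta(f)\ge h/2$.

**Definition 3.1.** A *classical solution* with datum $f_{\rm in}$ is a function such that $f$, $\nabla f$, $D^2f$ and $Yf$ are locally Hölder continuous in $(0,T)\times\mathbb R^6$, equation (1.1) holds pointwise in the form (4.1) below, and $f(t)\to f_{\rm in}$ in $L^1_{\rm loc}$ as $t\to0$. It is a *smooth solution* if it is also $C^\infty$ for $t>0$.

### 3.1. Lower bounds

**Theorem 1.** *Let $f$ be a smooth solution of the Landau or the LFD equation, and let Assumption 1 hold. Suppose that*
$$
\iint_{B_R\times B_R}h(0,x,v)\,dx\,dv\ge M>0 .
$$
*Then for every compact $\mathcal K\subset(0,T)\times\mathbb R^6$ we have $h\ge c_0$ on $\mathcal K$, where $c_0>0$ depends only on $\gamma,k,K,T,R,M$ and $\mathcal K$.*

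The proof is given in Sections 5 and 6.

### 3.2. Existence of classical solutions

**Theorem 2.** *Let $\gamma\in[-3,0)$ and $k>\max\{5,15/(5+\gamma)\}$. Let $f_{\rm in}$ be measurable with $0\le f_{\rm in}\le K_0\langle v\rangle^{-k}$. There are $T,K>0$, depending only on $\gamma,k,K_0$, such that the Landau equation has a classical solution with datum $f_{\rm in}$ and $0\le f\le K\langle v\rangle^{-k}$. Unless $f_{\rm in}=0$ a.e., this solution is strictly positive for $t>0$.*

**Theorem 3.** *Let $\gamma=-3$. Let $f_{\rm in}:\mathbb T^3\times\mathbb R^3\to[0,1]$ be measurable, with $\langle v\rangle^mf_{\rm in}$ bounded for every $m$. If $\{0<f_{\rm in}<1\}$ has positive measure, then the LFD equation has a global smooth solution with datum $f_{\rm in}$. For every $t>0$ we have $0<f(t)<1$, and $f(t)$ is a Schwartz function.*

For the proofs, see Section 7.

**Remark 3.2.** Theorem 2 removes the lower bound from the construction of classical solutions in [HST20], for the same range of $\gamma$ and $k$. Theorem 3 removes it from [GH26]. Characteristic functions are degenerate for the LFD equation: for instance, $\mathbf 1_{B_1}(v)$ is a discontinuous stationary weak solution. We make no claim about such data, or about uniqueness.

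## 4. Preliminaries

### 4.1. Coefficients

Let $\bar c=\nabla\cdot\mathbf b$. It equals $\frac{\gamma+3}{4\pi}|v|^\gamma*f$ if $\gamma>-3$, and $f$ if $\gamma=-3$. With $\mathbf B=\nabla\cdot\mathbf A+\Theta'(f)\mathbf b$, equation (1.1) reads
$$
Yf=\mathbf A:D^2f+\mathbf B\cdot\nabla f+\bar c\,\Theta(f).\tag{4.1}
$$
Under Assumption 1, direct estimates of the convolutions give
$$
\operatorname{tr}\mathbf A+|\nabla\mathbf A|+|\mathbf b|+|\mathbf B|+\bar c\le C\langle v\rangle^3 .
$$
On a bounded range of velocities, $\Lambda$ denotes an upper bound for the left-hand side. We also have
$$
8\pi\,\mathbf Ae\cdot e=\int|v-w|^\gamma\,|(v-w)\wedge e|^2\,\Theta(f(y,w))\,dw.\tag{4.2}
$$

**Lemma 4.1.** *If $\int_{B_{\bar R}}h(y,w)\,dw\ge\mu>0$, then $\mathbf A(y,v)\ge\lambda\mathbf I$ for $|v|\le\bar R$, where $\lambda=\lambda(\gamma,\bar R,\mu)>0$.*

*Proof.* Let $|e|=1$ and define $\sigma$ by $\pi\bar R\sigma^2=\mu/2$. The points of $B_{\bar R}$ within distance $\sigma$ of the line $v+\mathbb Re$ have measure at most $\mu$. Since $h\le\frac12$, the integral of $h$ over the rest of the ball is at least $\mu/2$. There we have $\sigma\le|(v-w)\wedge e|\le|v-w|\le2\bar R$, and (4.2) applies. ∎

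### 4.2. Renormalized inequalities

Let $f$ be a smooth solution. If $\beta\in C^2$ and $q'=\beta'\Theta'$, the chain rule gives
$$
Y\beta(f)+\beta''(f)\,\mathbf A\nabla f\cdot\nabla f=\nabla\cdot\big(\mathbf A\nabla\beta(f)+\mathbf b\,q(f)\big)+\bar c\,(\beta'\Theta-q)(f).\tag{4.3}
$$

**Lemma 4.2.** *Let $0<\ell\le\frac12$ and $u=(\ell-h)_+$. On a bounded range of velocities we have, in the sense of distributions,*
$$
\begin{aligned}
Yu&\le\nabla\cdot(\mathbf A\nabla u+\mathbf b_1)+\Lambda\mathbf 1_{\{u>0\}},&&|\mathbf b_1|\le\Lambda u,\\
Y(u^2)+2\mathbf A\nabla u\cdot\nabla u&\le\nabla\cdot(2u\mathbf A\nabla u+\mathbf b_2)+2\Lambda u,&&|\mathbf b_2|\le\Lambda u^2 .
\end{aligned}\tag{4.4}
$$

*Proof.* Apply (4.3) to smooth convex approximations of $\beta(s)=(\ell-s)_+$ and of its square, chosen to vanish for $s\ge\ell$, with $q(\ell)=0$. Since $|\Theta'|\le1$, we have $|q|\le\beta$. Also $\Theta\le\frac12$ where $\beta'\ne0$. This proves (4.4) for the Landau equation. For the LFD equation, $u=(\ell-f)_++(f-1+\ell)_+$. The two terms are never positive simultaneously, and the second is treated in the same way. ∎

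We use the centred kinetic cylinders
$$
Q_r(z_0)=\{|t-t_0|<r^2,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}=Q_r'(z_0)\times B_r(v_0),
$$
and write $Q_r=Q_r(0)$. For $r\le1$, the map
$$
(t,x,v)\mapsto(t_0+r^2t,\ x_0+r^3x+r^2tv_0,\ v_0+rv)
$$
sends $Q_1$ onto $Q_r(z_0)$ and preserves (4.4), with the same $\Lambda$.

**Lemma 4.3.** *Let $0\le u\le\frac12$ be locally Lipschitz and satisfy (4.4) in a bounded open set $\mathcal O$, with $0\le\mathbf A\le\Lambda\mathbf I$. Let $\mathcal K\subset\mathcal O$ be compact, with time slices $\mathcal K_t$. There is $C=C(\Lambda,\mathcal K,\mathcal O)$ such that:*

(a) $\displaystyle\sup_t\int_{\mathcal K_t}u^2+\int_{\mathcal K}\mathbf A\nabla u\cdot\nabla u\le C\int_{\mathcal O}u$.

(b) *If $0\le\chi\in C^1$ is supported in $\mathcal K$, then $Y(\chi u)=\nabla\cdot F+\nu$, where $F\in L^1$ and the measure $\nu$ are supported in $\mathcal K$, and*
$$
\|F\|_{L^1}+\|\nu\|\le C\|\chi\|_{C^1}\,|\{u>0\}\cap\mathcal O|.
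$$

*Proof.* For (a), test the second inequality in (4.4) with the square of a cutoff, up to an arbitrary time. Then use Young's inequality and $u^2\le u$.

For (b), put $F=\chi(\mathbf A\nabla u+\mathbf b_1)$. The first inequality in (4.4) gives
$$
\nu:=Y(\chi u)-\nabla\cdot F\le S:=uY\chi-\nabla\chi\cdot(\mathbf A\nabla u+\mathbf b_1)+\Lambda\chi\mathbf 1_{\{u>0\}} .
$$
The distribution $\nu$ has compact support and zero integral. Hence $S-\nu$ is a nonnegative measure of mass $\int S$, and $\|\nu\|\le2\|S\|_{L^1}$. Finally, $\nabla u=0$ a.e. on $\{u=0\}$. Thus (a) and Cauchy–Schwarz give $\int_{\mathcal K}|\mathbf A\nabla u|\le C|\{u>0\}\cap\mathcal O|$. ∎

### 4.3. Velocity averaging and linear estimates

Fix a Schwartz function $\omega$ on $\mathbb R^4$ with $\widehat\omega=1$ on $B_1$ and $\widehat\omega=0$ outside $B_2$. Put $\omega_L(y)=L^4\omega(Ly)$.

**Lemma 4.4.** *Let $Yg=\nabla\cdot F+\nu$, where $g\in L^2$, $F\in L^1$ and the finite measure $\nu$ have compact support in $\{|v|\le\bar R\}$. Let $\rho=\int g\,dv$. For every $L\ge1$ we can write $\rho=\rho*\omega_L+\rho_1+\rho_2$, where, with $C=C(\bar R)$,*
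$$
\|\rho_1\|_{L^2}\le CL^{-1/8}\|g\|_{L^2},\qquad\|\rho_2\|_{L^1}\le CL^{-1/8}\big(\|F\|_{L^1}+\|\nu\|\big).
$$

A proof is given in Appendix A. We also recall two interior estimates.

**Lemma 4.5** ([GIMV19]; [DP06, IM21]). *Let $g$ be smooth and bounded in $Q_1$, and let $\lambda\mathbf I\le A\le\Lambda\mathbf I$.*

(a) *If $Yg=\nabla\cdot(A\nabla g)+B\cdot\nabla g+s$, then $g$ satisfies a Hölder estimate in $Q_{1/2}$. The exponent and the bound depend only on $\lambda,\Lambda$ and the sup norms of $B,s,g$.*

(b) *If $Yg=A:D^2g+B\cdot\nabla g+s$, then $g,\nabla g,D^2g,Yg$ satisfy Hölder estimates in $Q_{1/2}$. The exponent and the bound depend only on $\lambda,\Lambda,\alpha$, the sup norm of $g$, and the $C^\alpha$ norms of $A,B,s$.*

## 5. From mass to a ball of positivity

**Proposition 5.1.** *Let $f$ be a smooth solution satisfying Assumption 1. Let $\mathcal U\Subset(0,T)\times\mathbb R^3$ be open, and suppose that $\int_{\mathcal U\times B_R}h\ge M>0$. Then there is $z_0\in\mathcal U\times B_R$ such that $h\ge\delta$ on $B(z_0,r_*)$, where $\delta,r_*>0$ depend only on $\gamma,k,K,T,\mathcal U,R,M$.*

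In this section, constants and the words "small" and "large" depend only on these quantities. We fix an open set $\mathcal U_1$ with $\mathcal U\Subset\mathcal U_1\Subset(0,T)\times\mathbb R^3$, and choose $\Lambda$ for $|v|\le R+3$.

### 5.1. A De Giorgi step with an exceptional set

**Lemma 5.2.** *Let $u$ be as in Lemma 4.3 with $\mathcal O=Q_1$. Suppose that $\mathbf A\ge\lambda\mathbf I$ on $(Q_1'\setminus N)\times B_1$, for a measurable set $N\subset Q_1'$. If $0<\varepsilon\le1$ and*
$$
|\{u>0\}|\le\varepsilon|Q_1|,\qquad|N|\le\varepsilon|Q_1'|,
$$
*then*
$$
\int_{Q_{1/2}}u+\sup_{|t|<1/4}\int_{B_{1/8}\times B_{1/2}}u(t)^2\le C(\lambda,\Lambda)\,\varepsilon^{1+1/170}.
$$

*Proof.* Let $0\le\chi\le1$ be a cutoff supported in $Q_{7/8}$ and equal to $1$ on $Q_{3/4}$. Put $g=\chi u$ and $\rho=\int g\,dv$. By Lemma 4.3,
$$
\|g\|_{L^1}+\|g\|_{L^2}^2+\|F\|_{L^1}+\|\nu\|\le C\varepsilon .
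$$
Let $\sigma=\varepsilon^{1/34}$ and $Z=N\cup\{\rho>\sigma\}$, so that $|Z|\le C\varepsilon/\sigma$. Apply Lemma 4.4 with $L=\sigma^{-8}$. Since $|\rho*\omega_L|\le CL^4\varepsilon$, we obtain
$$
\int_Z\rho\le C\Big(L^4\varepsilon|Z|+L^{-1/8}\big(\varepsilon^{1/2}|Z|^{1/2}+\varepsilon\big)\Big)\le C\varepsilon\big(\varepsilon\sigma^{-33}+\sigma^{1/2}\big)\le C\varepsilon\sigma^{1/2}.
$$

Outside $Z$ we use ellipticity. Lemma 4.3(a) gives $\int_{Z^c\times\mathbb R^3}|\nabla g|^2\le C\varepsilon$, and we also have $\int_{Z^c}\rho^2\le C\sigma\varepsilon$. Nash's inequality states that, for every $s>0$,
$$
\|g\|_{L^2_v}^2\le C\big(s^2\|\nabla g\|_{L^2_v}^2+s^{-3}\rho^2\big).
$$
Taking $s=\sigma^{1/5}$ gives $\int_{Z^c\times\mathbb R^3}g^2\le C\varepsilon\sigma^{2/5}$. Since $|\{g>0\}|\le C\varepsilon$, it follows that $\int_{Z^c}\rho\le C\varepsilon\sigma^{1/5}$.

Altogether, $\int_{Q_{3/4}}u\le C\varepsilon^{1+1/170}$. The bound on time slices now follows from Lemma 4.3(a) with $\mathcal O=Q_{3/4}$. ∎

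### 5.2. Balls and tubes

For parameters $\delta,\mu>0$, define
$$
W(y)=\{v\in B_R:h(y,v)\ge3\delta\},\qquad\mathcal E=\{y\in\mathcal U:|W(y)|\ge3\mu\}.
$$
Since $h\le\frac12$,
$$
M\le3\delta|\mathcal U||B_R|+\tfrac32\mu|\mathcal U|+\tfrac12|B_R||\mathcal E|.
$$
We may therefore fix $\delta<\frac18$ and $\mu$ so small that $|\mathcal E|\ge\mu$.

Choose $\varphi\in C_c^\infty(B_{R+2})$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{R+1}$. Set
$$
m(y)=\int h\varphi\,dv,\qquad N=\{y:m(y)<\delta\mu/2\},\qquad\theta(y,s)=s^{-4}|N\cap B(y,s)|.
$$
The set $N$ is open, and $m\ge9\delta\mu$ on $\mathcal E$. By Lemma 4.1, $\mathbf A(y,v)\ge\lambda\mathbf I$ whenever $y\notin N$ and $|v|\le R+3$.

Let $P=510$. For $j\ge2$ put
$$
r_j=2^{-j},\qquad s_j=\frac{r_{j+1}^3}{R+2},\qquad\ell_j=\delta\Big(1+\sum_{i\ge j}i^{-2}\Big)\in[\delta,2\delta].
$$
The two quantities that we iterate are
$$
a_j(z)=\frac{|\{h<\ell_j\}\cap Q_{r_j}(z)|}{|Q_{r_j}|},\qquad n_j(z)=\frac{|N\cap Q'_{r_j}(z)|}{|Q'_{r_j}|}.
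$$

**Lemma 5.3.** *Let $y\in\mathcal U_1$ and let $j$ be large.*

(a) *If $|v|\le R+1$ and both $a_j(y,v)$ and $n_j(y,v)$ are at most $j^{-P}$, then*
$$
a_{j+1}(y,v)\le Cj^{-P-1}\le(j+1)^{-P}.
$$

(b) *If the hypothesis of (a) holds for every $v$ in a measurable set $W\subset B_R$ with $|W|\ge\mu$, then $\theta(y,s)\le Cj^{-P-3}$ for $s_{j+1}\le s\le s_j$.*

(c) *We always have*
$$
\int_{B_R}n_j(y,v)\,dv\le Cr_j^{1/2}+C\sup\big\{\theta(y,s):r_j^{5/2}\le s\le(R+2)r_j^2\big\}.
$$

*Proof.* (a) Apply Lemma 5.2 to $u=(\ell_j-h)_+$, rescaled from $Q_{r_j}(y,v)$, with $\varepsilon=j^{-P}$. The mean of $u$ over $Q_{r_{j+1}}(y,v)$ is at most $Cj^{-P-3}$. Since $\{h<\ell_{j+1}\}=\{u>\delta j^{-2}\}$, Chebyshev's inequality gives the claim.

(b) For $v\in W$, the ball $B(y,s_j)$ lies in $Q'_{r_{j+1}}(y,v)$ and has time length $2s_j$. The bound on time slices in Lemma 5.2 therefore gives
$$
\int_{B(y,s_j)}\frac1{|B_{r_{j+1}}|}\int_{B_{r_{j+1}}(v)}(\delta-h)_+^2\,dv'\,dy'\le Cs_j^4\,j^{-P-3}.
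$$
Integrate over $v\in W$, and put $\pi(v')=|W\cap B_{r_{j+1}}(v')|/|B_{r_{j+1}}|$. Then $0\le\pi\le\varphi$, $\int\pi=|W|$, and
$$
\int_{B(y,s_j)}\int(\delta-h)_+^2\,\pi\,dv'\,dy'\le C|W|\,s_j^4\,j^{-P-3}.
$$
If $y'\in N$, then
$$
\int(\delta-h)_+\,\pi\,dv'\ge\delta|W|-m(y')\ge\delta|W|/2 .
$$
By Cauchy–Schwarz, $\int(\delta-h)_+^2\,\pi\,dv'\ge\delta^2|W|/4$ for such $y'$. This bounds $\theta(y,s_j)$, and (b) follows because $s_j=8s_{j+1}$.

(c) Write $r=r_j$. The number $n_j(y,v)$ is the mean of $\mathbf 1_N(t+\tau,x+\xi+\tau v)$ over $|\tau|<r^2$ and $|\xi|<r^3$. The range $|\tau|<r^{5/2}$ contributes at most $r^{1/2}$. In the remaining range $|\xi|\le|\tau|$, so
$$
\int_{B_R}\mathbf 1_N(t+\tau,x+\xi+\tau v)\,dv\le|\tau|^{-3}\big|\{x'\in B(x,(R+1)|\tau|):(t+\tau,x')\in N\}\big|.
$$
The integral of the right-hand side over $S/2\le|\tau|\le S$ is at most $CS\,\theta(y,(R+2)S)$. Sum over $S=2^{-i}r^2\ge r^{5/2}$, $i\ge0$, and divide by $2r^2$. ∎

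### 5.3. Choice of a base point

Let $\alpha_j(z)$ be the proportion of $Q_{2r_j}(z)$ on which $h<2\delta$.

**Lemma 5.4.** *There is $y_0\in\mathcal E$ such that, for all small $s$ and all large $j$,*
$$
\theta(y_0,s)\le Cs^{1/10},\qquad\int_{W(y_0)}\alpha_j(y_0,v)\,dv\le C2^{-j/30}.
$$

*Proof.* Let $0\le\psi\in C_c^1(B_{R+2})$, and let $\chi_0(y)$ be a fixed cutoff equal to $1$ on $\mathcal U_1$. Apply Lemmas 4.3(b) and 4.4 to $u=\frac12-h$ and $\chi=\chi_0\psi$. For small $\zeta\in\mathbb R^4$, take $L=|\zeta|^{-8/9}$ and use $\|\nabla_y(\rho*\omega_L)\|_{L^1}\le CL\|\rho\|_{L^1}$. This gives
$$
\int_{\mathcal U}\Big|\int\big(h(y+\zeta,v)-h(y,v)\big)\psi(v)\,dv\Big|\,dy\le C\|\psi\|_{C^1}|\zeta|^{1/9}.\tag{5.1}
$$
Taking $\psi=\varphi$, we obtain
$$
|\{y\in\mathcal E:y+\zeta\in N\}|\le C|\zeta|^{1/9},\qquad\text{and hence}\qquad\int_{\mathcal E}\theta(y,s)\,dy\le Cs^{1/9}.\tag{5.2}
$$

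Next, let $\mathcal G=\{(y,v):y\in\mathcal E,\ v\in W(y)\}$ and $r=2r_j$. Fix $(\tau,\xi,w)\in Q_r$, and consider the measure-preserving map
$$
\Phi(y,v)=(y+\zeta_v,v+w),\qquad\zeta_v=(\tau,\xi+\tau v).
$$
For $|v|\le R$ we have $|\zeta_v|\le Cr^2$. By (5.2), applied for each $v$, the points of $\mathcal G$ with $y+\zeta_v\in N$ have measure at most $Cr^{2/9}$. Let $\mathcal G'$ be the rest of $\mathcal G$.

Let $h_\sigma$ be the mollification of $h$ in $v$ at scale $\sigma$. We have three estimates:

- By Lemma 4.3(a) and ellipticity outside $N$, $\ \int_{(\mathcal U_1\setminus N)\times B_{R+1}}|h-h_\sigma|\le C\sigma$.
- Since $h$ is bounded, $|h_\sigma(y,v+w)-h_\sigma(y,v)|\le Cr/\sigma$.
- By (5.1), $\int_{\mathcal U}|h_\sigma(y+\zeta_v,v)-h_\sigma(y,v)|\,dy\le C\sigma^{-4}r^{2/9}$ for each $v\in B_R$.

The first estimate applies on both $\mathcal G'$ and $\Phi(\mathcal G')$. Choosing $\sigma=r^{2/45}$, we get $\int_{\mathcal G'}|h\circ\Phi-h|\le Cr^{2/45}$. Since $h\ge3\delta$ on $\mathcal G$,
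$$
|\{z\in\mathcal G:h(\Phi z)<2\delta\}|\le Cr^{2/45}.
$$
Averaging over $(\tau,\xi,w)\in Q_r$ gives $\int_{\mathcal G}\alpha_j\le C2^{-2j/45}$.

Together with (5.2), this shows that the function
$$
y\mapsto\sum_{j\text{ large}}\Big(2^{j/10}\theta(y,2^{-j})+2^{j/30}\int_{W(y)}\alpha_j(y,v)\,dv\Big)
$$
has integral at most $C$ over $\mathcal E$. As $|\mathcal E|\ge\mu$, it is at most $C/\mu$ at some $y_0\in\mathcal E$. ∎

### 5.4. Proof of Proposition 5.1

Let $J$ be a large integer. All constants below are independent of $J$, which is chosen last.

*Step 1: the initial scale.* By Lemma 5.4 and Chebyshev's inequality, there is $W_*\subset W(y_0)$ with $|W_*|\ge2\mu$ on which $\alpha_J(y_0,\cdot)\le2^{-J/40}$. Fix any
$$
y\in\mathcal B:=B(y_0,2^{-8J}).
$$
For $v\in B_R$ we have $Q_{r_J}(y,v)\subset Q_{2r_J}(y_0,v)$. Hence
$$
a_J(y,v)\le2^{14}\,2^{-J/40}\le J^{-P}\qquad\text{for }v\in W_*.\tag{5.3}
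$$
Moreover, for all small $s\ge2^{-8J}$,
$$
\theta(y,s)\le16\,\theta(y_0,2s)\le Cs^{1/10}.\tag{5.4}
$$

*Step 2: the iteration.* We claim that there is a constant $C_*$ such that
$$
\int_{B_R}n_j(y,v)\,dv\le C_*j^{-P-3}\qquad\text{for all }j\ge J.\tag{5.5}
$$
Suppose that (5.5) holds for all indices $i$ with $J\le i<j$; this is vacuous for $j=J$. For such $i$, define
$$
W_i=\{v\in W_*:n_l(y,v)\le l^{-P}\text{ for all }J\le l\le i\}.
$$
Then $|W_i|\ge2\mu-C_*\sum_{l\ge J}l^{-3}\ge\mu$, provided $J$ is large in terms of $C_*$. By (5.3) and Lemma 5.3(a), $a_i(y,v)\le i^{-P}$ for $v\in W_i$. Thus Lemma 5.3(b) gives
$$
\theta(y,s)\le Ci^{-P-3}\qquad\text{for }s_{i+1}\le s\le s_i,\quad J\le i<j,\tag{5.6}
$$
where $C$ does not depend on $C_*$.

Now let $r_j^{5/2}\le s\le(R+2)r_j^2$. If $s\ge2^{-8J}$, then $\theta(y,s)\le C2^{-j/5}$ by (5.4). Otherwise $s_{i+1}\le s\le s_i$ for some $i\ge J$. The inequality $s_i\ge r_j^{5/2}$ implies $i<j$, and $s_{i+1}\le(R+2)r_j^2$ implies $i\ge j/2$. Hence (5.6) gives $\theta(y,s)\le Cj^{-P-3}$.

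Lemma 5.3(c) now proves (5.5) at the index $j$, with a constant independent of $C_*$ and $J$. We take this constant as $C_*$, which closes the induction.

It follows from (5.6) that $\theta(y,s)\to0$ as $s\to0$. Since $N$ is open, $y\notin N$. The point $y\in\mathcal B$ was arbitrary, so $N\cap\mathcal B=\emptyset$.

*Step 3: the pointwise bound.* Use Step 2 with $y=y_0$ and $j=5J$. Choose $v_0\in W_j$ and put $z_0=(y_0,v_0)$. Then $Q'_{r_j}(z_0)\subset\mathcal B$, and $a_{j+1}(z_0)\le Cj^{-P-1}$ by Lemma 5.3(a).

There is $r_*=r_*(J,R)>0$ such that $Q_{r_{j+2}}(z)\subset Q_{r_{j+1}}(z_0)$ whenever $|z-z_0|<r_*$. For these $z$,
$$
a_{j+2}(z)\le2^{14}Cj^{-P-1}\le(j+2)^{-P},\qquad n_i(z)=0\quad\text{for all }i\ge j+2 .
$$
Repeated use of Lemma 5.3(a) gives $a_i(z)\to0$. Since $h$ is continuous and $\ell_i\ge\delta$, we conclude that $h(z)\ge\delta$. ∎

## 6. Barriers and the proof of Theorem 1

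**Lemma 6.1.** *Let $f$ be a smooth solution satisfying Assumption 1. Let $(X(t),V(t))$, $t\in[t_1,t_2]\subset(0,T)$, be a curve with $\dot X=V$, constant $\dot V$, and $|V|\le\bar R$. Choose $\Lambda$ for $|v|\le\bar R+1$ and put $C_0=4\Lambda+4$. For $0<r\le1$ define*
$$
\psi=1-\frac{|x-X(t)|^2}{r^6}-\frac{|v-V(t)|^2}{r^2}-\frac{C_0(t-t_1)}{r^2},\qquad\mathcal D=\{\psi\ge0,\ t_1\le t\le t_2\}.
$$
*Suppose that $h\ge\delta$ on $\mathcal D\cap\{t=t_1\}$, and that either $\dot V=0$ or $\mathbf A\ge\lambda\mathbf I$ on $\mathcal D$. Then*
$$
h\ge\delta e^{-\Lambda(t-t_1)}\,\frac{e^{p\psi}-1}{e^p-1}\quad\text{on }\mathcal D,
$$
*where $p=1$ in the first case and $p=1+|\dot V|^2/\lambda$ in the second.*

*Proof.* Let $\mathscr L=Y-\mathbf A:D^2-\mathbf B\cdot\nabla$. Let $g=e^{\Lambda(t-t_1)}f$ or, for the LFD equation, also $g=e^{\Lambda(t-t_1)}(1-f)$. By (4.1), $\mathscr Lg\ge0$ on $\mathcal D$.

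On $\mathcal D$ we have $|x-X|\le r^3$ and $|v-V|\le r$. Therefore
$$
\mathscr L\psi\le\frac{2+4\Lambda-C_0}{r^2}+|\dot V||\nabla\psi|\le-1+|\dot V|^2|\nabla\psi|^2 .
$$
It follows that
$$
\mathscr Le^{p\psi}=pe^{p\psi}\big(\mathscr L\psi-p\,\mathbf A\nabla\psi\cdot\nabla\psi\big)<0 .
$$
The function $g-\delta(e^{p\psi}-1)/(e^p-1)$ is nonnegative where $t=t_1$ or $\psi=0$. It is a strict supersolution, so it cannot have a negative minimum at any other point of $\mathcal D$. ∎

### 6.1. Proof of Theorem 1

Suppose the theorem is false. Then there are solutions $f_n$ satisfying the hypotheses with the same constants, such that $\min_{\mathcal K}h_n\to0$.

*Step 1: a common ball.* Let $0\le\chi\le1$ be a cutoff supported in $B_{R+1}\times B_{R+1}$ and equal to $1$ on $B_R\times B_R$. Test the first inequality of (4.4), for $u=\frac12-h_n$, with $\chi$, and move all derivatives onto $\chi$. This gives
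$$
\iint h_n(t)\chi\ge M-Ct .
$$
Choose $\tau\le M/(2C)$ so small that $\mathcal K\subset\{t>\tau\}$. Proposition 5.1 applies with $\mathcal U=(\tau/2,\tau)\times B_{R+1}$. After passing to a subsequence, the centres of the balls converge to a point $(t_0,x_0,v_0)$ with $t_0\le\tau$.

Let $\mathcal P$ be the open set of points having a neighbourhood on which $\inf_n\inf h_n>0$. After discarding finitely many $n$, we have $(t_0,x_0,v_0)\in\mathcal P$.

*Step 2: spreading in velocity.* Let $(t,x,v)\in\mathcal P$ and $v'\in\mathbb R^3$. By Lemma 4.1, the matrices $\mathbf A_n$ are uniformly elliptic for $y$ near $(t,x)$ and bounded velocities. On $[t-\sigma,t+\sigma]$, take the curve of constant acceleration with
$$
V(t-\sigma)=v,\qquad V(t)=v',\qquad X(t)=x .
$$
For small $r$ and $\sigma=r^2/(2C_0)$, Lemma 6.1 applies uniformly in $n$ and gives $(t,x,v')\in\mathcal P$. Thus $\mathcal P=\mathcal P_0\times\mathbb R^3$ for an open set $\mathcal P_0$.

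*Step 3: spreading in position.* Fix $\bar R$, and let $\sigma=r^2/(2C_0)$. Suppose that $\{t\}\times\overline B_\varrho(x_0)\subset\mathcal P_0$, with $\varrho\ge r^3$ and $t+\sigma<T$. Apply Lemma 6.1 to all straight lines that start in $\overline B_{\varrho-r^3}(x_0)$ with speed at most $\bar R$. This gives
$$
\{t+\sigma\}\times\overline B_{\varrho-r^3+\sigma\bar R}(x_0)\subset\mathcal P_0 .
$$
For small $r$ we have $r^3\le\sigma\bar R/2$, so each step increases the radius by at least $\sigma\bar R/2$. Given $t\in(t_0,T)$, choose a small $r$ for which $(t-t_0)/\sigma$ is an integer. Iterating, we find
$$
\{t\}\times B_{\bar R(t-t_0)/2}(x_0)\subset\mathcal P_0 .
$$
Since $\bar R$ is arbitrary, $\mathcal K\subset\mathcal P$. By compactness, this contradicts $\min_{\mathcal K}h_n\to0$. ∎

## 7. Existence of classical solutions

### 7.1. Interior regularity

The lower bound of Theorem 1 is not uniform in $x$, so we need a regularity estimate that is local in $(t,x)$.

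**Lemma 7.1.** *Let $f$ be a smooth solution satisfying Assumption 1, with $\gamma<0$ and $k>5$. Suppose that $h\ge\delta$ on $\mathcal U_1\times B_1$, and let $\mathcal U\Subset\mathcal U_1\Subset(0,T)\times\mathbb R^3$ be open. There are $\alpha,p,C>0$, depending only on $\gamma,k,K,\delta,\mathcal U,\mathcal U_1$, such that for every $v_0$ the functions $f,\nabla f,D^2f,Yf$ have $C^\alpha(\mathcal U\times B_1(v_0))$ norm at most $C\langle v_0\rangle^p$.*

*Proof.* We first show that, for $y\in\mathcal U_1$,
$$
\mathbf Ae\cdot e\approx\langle v\rangle^\gamma\big(|e|^2+|v\wedge e|^2\big).\tag{7.1}
$$
For the lower bound, restrict (4.2) to $w\in B_1$, and note that $\int_{B_1}|(v-w)\wedge e|^2dw\approx|e|^2+|v\wedge e|^2$. For the upper bound, the region $|v-w|<\langle v\rangle/4$ contributes at most $C\langle v\rangle^{\gamma+5-k}|e|^2$. Elsewhere, use $|v-w|^\gamma\le C\langle v\rangle^\gamma$, the inequality $|(v-w)\wedge e|\le|v\wedge e|+|w||e|$, and $k>5$.

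Fix $\mathcal U\Subset\mathcal U_2\Subset\mathcal U_1$ and $z_0\in\mathcal U_2\times\mathbb R^3$. Let $S$ be the positive symmetric matrix with $|Se|^2=\langle v_0\rangle^\gamma(|e|^2+|v_0\wedge e|^2)$. Both $S$ and $S^{-1}$ have norm at most $\langle v_0\rangle^{3/2}$. On $Q_1$ consider
$$
\tilde f(t,x,v)=f\big(t_0+r^2t,\ x_0+r^3Sx+r^2tv_0,\ v_0+rSv\big),\qquad r=c_1\langle v_0\rangle^{-p_1}.
$$
For small $c_1$ and large $p_1$, the argument of $f$ lies in $\mathcal U_1\times B_1(v_0)$. The function $\tilde f$ solves an equation as in Lemma 4.5(a), with matrix $S^{-1}\mathbf AS^{-1}$, drift $rS^{-1}\Theta'(f)\mathbf b$ and source $r^2\bar c\,\Theta(f)$. By (7.1), the ellipticity constants are uniform in $z_0$, and the drift and the source are uniformly bounded.

The change of variables and its inverse have norms bounded by powers of $\langle v_0\rangle$. Hence Lemma 4.5(a) gives a Hölder bound for $f$ on $\mathcal U_2\times B_1(v_0)$ that is polynomial in $\langle v_0\rangle$. Interpolating with $f\le K\langle v\rangle^{-k}$, we find $\alpha_1>0$ such that
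$$
|f(z)-f(z')|\le C\langle v\rangle^{-(k+5)/2}|z-z'|^{\alpha_1}\qquad\text{for }y,y'\in\mathcal U_2,\ |z-z'|\le1 .
$$
Since $(k+5)/2>5$, the coefficients $\mathbf A,\mathbf B,\bar c$ have $C^{\alpha_1}$ norms on $\mathcal U_2\times B_1(v_0)$ that are polynomial in $\langle v_0\rangle$.

Repeat the change of variables for $z_0\in\mathcal U\times\mathbb R^3$, with a smaller $c_1$ and a larger $p_1$. The transformed coefficients of (4.1) are then bounded in $C^{\alpha_1}(Q_1)$, uniformly in $z_0$. Apply Lemma 4.5(b) and scale back. ∎

### 7.2. Proof of Theorem 2

We use the following result, which combines Theorems 1.2 and 1.3 and Lemma 2.3 of [HST20]. The lemma bounds the weighted norm for a time depending only on its initial value, and the continuation criterion extends the solution up to that time.

**Proposition 7.2** ([HST20]). *Let $\gamma$ and $k$ be as in Theorem 2, and let $K_1>0$. There are $T,K>0$, depending only on $\gamma,k,K_1$, with the following property. Let $0\le g\le K_1\langle v\rangle^{-k}$ be smooth with bounded derivatives, compactly supported in $v$, and bounded below by a positive constant on $\mathbb R^3\times B_1$. Then the Landau equation has a smooth solution on $(0,T)$ with datum $g$ and $0\le f\le K\langle v\rangle^{-k}$.*

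If $f_{\rm in}=0$ a.e., take $f=0$. Otherwise, let $g_n$ be the sum of $n^{-1}\varphi_0(v)$ and the mollification of $f_{\rm in}\mathbf 1_{\{|v|<n\}}$ at scale $1/n$, where $\varphi_0\ge0$ is a fixed cutoff equal to $1$ on $B_1$. Proposition 7.2 gives solutions $f_n$ with the same $T$ and $K$.

Since $g_n\to f_{\rm in}$ in $L^1_{\rm loc}$, the hypothesis of Theorem 1 holds for all large $n$ with the same $R$ and $M$. Thus the $h_n$ are bounded below on compact sets, uniformly in $n$, and Lemma 7.1 applies uniformly. Along a subsequence, $f_n,\nabla f_n,D^2f_n$ and $Yf_n$ converge locally uniformly. The coefficients converge by dominated convergence. The limit $f$ is positive, has the required Hölder regularity, and satisfies (4.1).

It remains to identify the datum. Let $0\le\chi\in C_c^\infty(\mathbb R^6)$. Use (4.3) for $f_n$ with $\beta(s)=s$ and $\beta(s)=s^2$, move all derivatives onto $\chi$, and let $n\to\infty$. This gives
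$$
\Big|\iint(f(t)-f_{\rm in})\chi\Big|\le C_\chi t,\qquad\iint f(t)^2\chi\le\iint f_{\rm in}^2\chi+C_\chi t .
$$
The first inequality gives weak convergence of $f(t)$ to $f_{\rm in}$. The second upgrades it to strong convergence in $L^2_{\rm loc}$. ∎

### 7.3. Proof of Theorem 3

**Proposition 7.3** ([GH26, Theorems 1.1 and 1.4]). *Let $\gamma=-3$. Let $g:\mathbb T^3\times\mathbb R^3\to[0,1]$ have $\langle v\rangle^mg$ bounded for every $m$, and suppose that $\delta\le g\le1-\delta$ on some ball, for some $\delta>0$. Then the LFD equation has a global smooth solution with values in $[0,1]$ such that $f(t)$ is Schwartz for $t>0$ and $f(t)\to g$ in $L^1$. For $m>2$ it satisfies*
$$
f\le e^{K_mt}\,\|\langle v\rangle^mg\|_{L^\infty}\,|v|^{-m},
$$
*where $K_m$ depends only on $m$.*

Let $g_n$ be mollifications of $f_{\rm in}$. They are continuous, and $\iint\min\{g_n,1-g_n\}$ is bounded below on a fixed compact set for large $n$. Hence Proposition 7.3 applies to each of them. The resulting solutions satisfy Assumption 1 with $k=6$ on every bounded time interval, uniformly in $n$.

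The argument of Section 7.2 now gives a global classical solution $f$ with datum $f_{\rm in}$, and $0<f<1$ for $t>0$. It decays faster than any power of $|v|$. By interpolation with Lemma 7.1, so do $\nabla f$ and $D^2f$, uniformly on compact subintervals of $(0,\infty)$.

Fix $t_1>0$. Proposition 7.3 applies to $f(t_1)$ and gives a smooth solution $\tilde f$ for $t>t_1$, with coefficients $\tilde{\mathbf A},\tilde{\mathbf b}$. The difference $w=\tilde f-f$ satisfies
$$
Yw=\nabla\cdot\big(\tilde{\mathbf A}\nabla w+\tilde{\mathbf b}(1-f-\tilde f)w\big)+G,\qquad G=\nabla\cdot\big((\tilde{\mathbf A}-\mathbf A)\nabla f+(\tilde{\mathbf b}-\mathbf b)\Theta(f)\big).
$$
We have $\nabla\cdot(\tilde{\mathbf b}-\mathbf b)=w$ and
$$
|\tilde{\mathbf A}-\mathbf A|+|\nabla\cdot(\tilde{\mathbf A}-\mathbf A)|+|\tilde{\mathbf b}-\mathbf b|\le C\big(|v|^{-1}+|v|^{-2}\big)*|w| .
$$
The decay of $f$, $\nabla f$ and $D^2f$ therefore gives $\|G(t)\|_{L^1}\le C\|w(t)\|_{L^1}$ on bounded intervals $[t_1,t_2]$.

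Kato's inequality gives
$$
Y|w|\le\nabla\cdot\big(\tilde{\mathbf A}\nabla|w|+\tilde{\mathbf b}(1-f-\tilde f)|w|\big)+|G| .
$$
Test with $\varphi_0(v/\bar R)$ and let $\bar R\to\infty$. Since $\tilde{\mathbf A}$, $\nabla\tilde{\mathbf A}$ and $\tilde{\mathbf b}$ are bounded, we obtain
$$
\|w(t)\|_{L^1}\le C\int_{t_1}^t\|w(s)\|_{L^1}\,ds .
$$
Thus $f=\tilde f$ for $t\ge t_1$. As $t_1$ is arbitrary, $f$ is smooth and $f(t)$ is Schwartz for every $t>0$. ∎

## Appendix A. Proof of Lemma 4.4

For every $\tau>0$,
$$
g=\frac1\tau\int_0^\infty e^{-s/\tau}g(t-s,x-sv,v)\,ds+\int_0^\infty e^{-s/\tau}(Yg)(t-s,x-sv,v)\,ds=:g'_\tau+g''_\tau .
$$
For $H=2^iL$ with $i\ge1$, let $\Delta_H$ be convolution in $y$ with $\omega_H-\omega_{H/2}$, and choose $\tau=H^{-3/4}$.

Let $(\eta_0,\eta)$ be the Fourier variables dual to $(t,x)$. Then $\widehat{g'_\tau}=\widehat g/(1+\mathrm i\tau(\eta_0+\eta\cdot v))$, and
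$$
\int_{B_{\bar R}}\frac{dv}{1+\tau^2(\eta_0+\eta\cdot v)^2}\le\frac C{\tau|(\eta_0,\eta)|}.
$$
If $|\eta_0|\ge2\bar R|\eta|$, this follows from a pointwise bound on the integrand. Otherwise it follows by integrating first in the direction of $\eta$. By Cauchy–Schwarz and Plancherel,
$$
\Big\|\Delta_H\int g'_\tau\,dv\Big\|_{L^2}\le C(\tau H)^{-1/2}\|g\|_{L^2}=CH^{-1/8}\|g\|_{L^2}.
$$

For the second term, we use
$$
(\nabla_v\cdot F)(t-s,x-sv,v)=(\nabla_v+s\nabla_x)\cdot\big[F(t-s,x-sv,v)\big].
$$
The velocity derivative disappears upon integration in $v$. Therefore
$$
\Big\|\Delta_H\int g''_\tau\,dv\Big\|_{L^1}\le C\big(\tau\|\nu\|+\tau^2H\|F\|_{L^1}\big)\le CH^{-1/2}\big(\|\nu\|+\|F\|_{L^1}\big).
$$
Since $\rho-\rho*\omega_L=\sum_H\Delta_H\rho$, summing the two estimates over $H$ completes the proof. ∎

## References

Statement numbers refer to the arXiv versions.

- [CSS18] S. Cameron, L. Silvestre, S. Snelson, *Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials*, Ann. Inst. H. Poincaré C 35 (2018).
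- [DLM91] R. J. DiPerna, P.-L. Lions, Y. Meyer, *$L^p$ regularity of velocity averages*, Ann. Inst. H. Poincaré C 8 (1991).
- [DP06] M. Di Francesco, S. Polidoro, *Schauder estimates, Harnack inequality and Gaussian lower bound for Kolmogorov-type operators in non-divergence form*, Adv. Differential Equations 11 (2006).
- [GH26] W. Golding, C. Henderson, *Global smooth solutions to the inhomogeneous Landau–Fermi–Dirac equation*, arXiv:2608.31071.
- [GIMV19] F. Golse, C. Imbert, C. Mouhot, A. Vasseur, *Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).
- [GLPS88] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).
- [HS20] C. Henderson, S. Snelson, *$C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation*, Arch. Ration. Mech. Anal. 236 (2020).
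- [HST19] C. Henderson, S. Snelson, A. Tarfulea, *Local existence, lower mass bounds, and a new continuation criterion for the Landau equation*, J. Differential Equations 266 (2019).
- [HST20] C. Henderson, S. Snelson, A. Tarfulea, *Local solutions of the Landau equation with rough, slowly decaying initial data*, Ann. Inst. H. Poincaré C 37 (2020), arXiv:1909.05914.
- [HST22] C. Henderson, S. Snelson, A. Tarfulea, *Classical solutions of the Boltzmann equation with irregular initial data*, arXiv:2207.03497.
- [IM21] C. Imbert, C. Mouhot, *The Schauder estimate in kinetic theory with application to a toy nonlinear model*, Ann. H. Lebesgue 4 (2021).
- [JV04] P.-E. Jabin, L. Vega, *A real space method for averaging lemmas*, J. Math. Pures Appl. 83 (2004).
- [Lio94] P.-L. Lions, *On Boltzmann and Landau equations*, Philos. Trans. Roy. Soc. London Ser. A 346 (1994).
- [Rel26] *Vacuum-filling and regularity up to the light cone for the relativistic Landau equation*, arXiv:2612.35797.
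- [Sam24] P. Sampaio, *Global solutions to the Landau–Fermi–Dirac equation*, preprint (2024).
- [ST24] S. Snelson, S. A. Taylor, *Existence of smooth solutions to the Landau equation with hard potentials and irregular initial data*, arXiv:2407.10293.
- [Vil96] C. Villani, *On the Cauchy problem for Landau equation: sequential stability, global existence*, Adv. Differential Equations 1 (1996).
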